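# A sharp bound on the small-$x$ gluon from the positivity of $\eta_c$ production at NLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the positivity of the NLO $\eta_c$ rapidity distribution forces a non-negative gluon PDF to grow as a power, $xg\sim x^{-\lambda}$ with $\lambda>0$, for every fixed choice of scales. This includes $\mu_F=M/\sqrt e$, the scale introduced to remove negative cross-sections. For $\mu_F\ge M/\sqrt e$ we find the best possible lower bound on $\lambda$. All partonic channels are kept and no PDF parametrisation is assumed.

## 1 Introduction

The $P_T$-integrated $\eta_c$ hadroproduction cross-section can turn negative at NLO in $\alpha_s$ when the gluon PDF is too flat. Ozcelik [1] proposed to use this as a constraint on low-scale PDFs, by requiring that $d\sigma/dy$ be positive and increase with $\sqrt s$. Here we determine what these two requirements imply for the small-$x$ exponent of the gluon. We consider colour-singlet production in $pp$ collisions, in the $\overline{\rm MS}$ scheme with three light flavours and $M=2m_c$.

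Let $F_i(x)=xf_i(x,\mu_F)$, with $F_i=0$ for $x\ge1$, and let $F_\Sigma$ be the sum over quarks and antiquarks. We assume throughout that, at the scale $\mu_F$,

- the PDFs are non-negative, and Lipschitz continuous away from $x=0$;
- no antiquark density exceeds the gluon density;
- the valence densities are absolutely integrable.

The exponent $\lambda$ is defined as the infimum of the real $N$ for which $g(N)=\int_0^1dx\,x^{N-1}F_g(x)$ converges. If $F_g\sim x^{-\lambda}$ up to logarithms, this is the usual exponent. The corresponding quark moment $\Sigma(N)$ converges for $N>\max(\lambda,0)$.

Our main result is a lower bound on $\lambda$ (Result 3), together with its optimality (Result 4). For $\mu_F\ge M/\sqrt e$, $\mu_R\le M$ and $\alpha_s\ge0.25$, it gives $\lambda>0.1$.

## 2 $\eta_c$ production and the status of negative cross-sections

The NLO cross-section was computed by Kühn and Mirkes [2] and confirmed in Refs. [3, 4]. Schuler [3] traced its negative values to the partonic high-energy limit and contrasted the gluons $\lambda=0$ and $\lambda=1/2$. Mangano and Petrelli [5] estimated the $K$-factor for a pure power, modelling the partonic cross-section by a delta function and a constant. Refs. [6, 1] studied the problem numerically for particular PDF sets.

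Lansberg and Ozcelik [7] then observed that the high-energy limit of the inclusive partonic cross-section vanishes at
$$\hat\mu_F=M/\sqrt e .$$
They applied this scale to both $\sigma$ and $d\sigma/dy$, found stable numerical results, and suggested that fits impose a monotonic $xg$ at small $x$. Related scale choices appear in Ref. [8]. With Nefedov, they later matched the total NLO cross-section to high-energy resummation [9]. NNLO results are now available [10], for the $\eta_c$ at fixed-target energy.

Two questions remain. How steep must the gluon be for a given choice of scales? And does any constraint survive at $\hat\mu_F$? We will show that $\hat\mu_F$ protects the total cross-section but does not protect the rapidity distribution.

Deriving PDF inequalities from the moments of positive NLO cross-sections follows Altarelli, Forte and Ridolfi [11]. Non-negativity of low-scale $\overline{\rm MS}$ PDFs is not automatic [12], which is why we list it as an assumption.

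## 3 Collinear factorisation & partonic kernels

We set $a=\alpha_s(\mu_R)/\pi$, $\tau=M^2/s$, $x_{1,2}=\sqrt\tau e^{\pm y}$ and $\ell=\ln(M^2/\mu_F^2)$. Thus $\mu_F\ge\hat\mu_F$ means $\ell\le1$. With $\sigma_0$ the Born normalisation,
$$\frac1{\sigma_0}\frac{d\sigma}{dy}=F_g(x_1)F_g(x_2)+a\sum_{ij}\big\langle C_{ij},\,F_i(x_1/z_1)F_j(x_2/z_2)\big\rangle. \tag{1}$$
The bracket denotes integration over the unit square with measure $dz_1dz_2/(z_1z_2)$. On functions of $z=z_1z_2=M^2/\hat s$ alone, $C_{ij}$ reduces to the inclusive kernel, $\langle c_{ij},f\rangle=\int_0^1c_{ij}f\,dz/z$.

We use two published inputs. The first is the set of inclusive kernels [2, 4], taken from Eqs. (6)–(11) of Ref. [13]. With $\bar z=1-z$ and $p=1-z+z^2$,
$$\begin{aligned}
c_{gg}&=D\,\delta(\bar z)+6p^2\Big[\frac{\ell+2\ln\bar z}{\bar z}\Big]_+-\frac{A}{2\bar z(1+z)^2}-\frac{6z^2B\ln z}{\bar z^2(1+z)^3},\\
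c_{qg}&=\tfrac23\big[(1+\bar z^2)(\ell+2\ln\bar z)+z^2(1-\ln z)-2\bar z\big],\qquad c_{q\bar q}=\tfrac{32}{27}z^2\bar z,
\end{aligned}\tag{2}$$
where
$$\begin{aligned}
A&=12+23z^2+24z^3+2z^4+11z^6,\\
B&=4+4z+z^2-2z^3+4z^4+2z^5-z^6,\\
D&=\tfrac{7\pi^2}{12}-\tfrac{11}3+\tfrac92\ln(\mu_R^2/\mu_F^2).
\end{aligned}$$

The second input is the real emission, Eqs. (30), (41) and (48) of Ref. [2]. With $v=-\hat t/(\hat s\bar z)$ and $w=v(1-v)\le\frac14$,
$$\frac{dc_{gg}}{dv}=\frac{3z^2\phi}{\bar zw(z+\bar z^2w)^2},\quad
\frac{dc_{qg}}{dv}=\frac{2z^2[1+\bar z^2(1-v)^2]}{3v(z+\bar zv)^2},\quad
\frac{dc_{q\bar q}}{dv}=\tfrac{16}9z^2\bar z(1-2w), \tag{3}$$
where $\phi=[p^2-\bar z^4w(2-w)](1-\bar zw)^2\le1$.

### 3.1 Sign of the inclusive kernels

The limits $c_{gg}(0)=6(\ell-1)$ and $c_{qg}(0)=\frac43(\ell-1)$ are known [3, 7]. We now show that they control the sign at every $z<1$. Both kernels increase with $\ell$, so it suffices to consider $\ell=1$.

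Using $2\ln\bar z\le-2z-z^2$, $-\ln z\le(1-z^2)/(2z)$, $B>0$ and $p(1+z)=1+z^3$, we find
$$\begin{aligned}2\bar z(1+z)^2c_{gg}&\le12(1+z^3)^2(1-2z-z^2)-A+6zB\\&=-z^2\big[(11-6z)+z^2(62-13z^2)+30z^5+12z^6\big]<0.\end{aligned}$$
For the quark channel, $-z\ln z\le\bar z$ gives
$$c_{qg}=\tfrac23\big[2(1+\bar z^2)\ln\bar z+z^2(2-\ln z)\big]\le-\tfrac23z,$$
while $c_{q\bar q}\le\frac8{27}z$.

**Result 1.** *The kernels $c_{gg}$, $c_{qg}$ and $c_{qg}+c_{q\bar q}$ are negative on all of $0<z<1$ if and only if $\mu_F\ge\hat\mu_F$.*

### 3.2 Rapidity-differential kernels

The partonic rapidity $\hat y$ satisfies $e^{2\hat y}=z_1/z_2=(z+\bar zv)/(1-\bar zv)$. Hence
$$\bar zv=\frac{z_1(1-z_2^2)}{z_1+z_2},\qquad \bar z(1-v)=\frac{z_2(1-z_1^2)}{z_1+z_2},\qquad \frac{dz}z\,dv=\frac{2(1+z)\,dz_1dz_2}{\bar z\,(z_1+z_2)^2}. \tag{4}$$

**Gluon channel.** Since $z+\bar z^2w=z(1+z)^2/(z_1+z_2)^2$, the real emission becomes the positive measure
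$$d\omega=\frac{W\,dz_1dz_2}{z(1-z_1^2)(1-z_2^2)},\qquad W=\frac{6\phi\,(z_1+z_2)^4}{(1+z)^3}. \tag{5}$$

The kernel $C_{gg}$ is symmetric, and its virtual and counterterm parts are supported on the edges $z_1=1$ and $z_2=1$. Take a test function $G(z_1,z_2)$, symmetrise it, and subtract $\frac12[G(z,1)+G(1,z)]$, which depends on $z$ alone. The remainder vanishes on both edges, so only the four-dimensional real emission acts on it. This variant of the projection-to-Born method [14] gives the exact identity
$$\begin{aligned}\langle C_{gg},G\rangle={}&\tfrac12\big\langle c_{gg},\,G(z,1)+G(1,z)\big\rangle\\&+\tfrac12\int d\omega\,\big[G(z_1,z_2)+G(z_2,z_1)-G(z,1)-G(1,z)\big].\end{aligned}\tag{6}$$

We will need the bounds
$$6(1-z)(z_1^4+z_2^4)\le W\le\min\{12,\;6(z_1+z_2)^4\}. \tag{7}$$
The upper ones follow from $\phi\le1$ and $z_1+z_2\le1+z$. For the lower one, write $z_1^4+z_2^4=(z_1+z_2)^4(1-4\theta+2\theta^2)$ with $\theta=(z+\bar z^2w)/(1+z)^2$. The claim becomes
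$$X\equiv(1+z)\phi-\bar z\big[1+z^4-4(1+z+z^2)\bar z^2w+2\bar z^4w^2\big]\ge0.$$
Expanding $\phi$ in $w$, with $p\ge\bar z$ and $w\le\frac14$, gives $\phi\ge p^2-2\bar z(p^2+\bar z^3)w+2\bar z^4w^2$. The terms in $w^2$ then contribute non-negatively to $X$, and
$$X\ge z^2+z^3(1-2z+2z^2)+2\bar zw\big[z\bar z-5z^3+z^4(4-z)\big].$$
The only negative term obeys $10\bar zwz^3\le\frac58z^2$, which proves Eq. (7).

**Quark channels.** Let parton 1 be the quark. Integration of Eq. (3) shows that $c_{qg}$ is the $v_0\to0$ limit of the real emission with $v>v_0$, plus the collinear term
$$\tfrac23\big[(1+\bar z^2)\big(\ell+\ln(\bar z^2v_0/z)\big)+z^2\big].$$
By Eq. (4), a cut $z_2<1-\epsilon$ corresponds to $v_0\simeq2\epsilon z_1/(1-z_1^2)$. Therefore $\langle C_{qg},u(z_1)f(z_2)\rangle=\int_0^1u\,T[f]\,dz_1/z_1$, with
$$\begin{aligned}T[f](z_1)={}&\tfrac23f(1)\Big[(1+\bar z_1^2)\Big(\ell+\ln\frac{2\bar z_1}{1+z_1}\Big)+z_1^2\Big]+\tfrac23\int_0^1dz_2\,\frac{h\,f(z_2)-(1+\bar z_1^2)f(1)}{1-z_2},\\
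h={}&\Big[1+\frac{z_2^2(1-z_1^2)^2}{(z_1+z_2)^2}\Big]\frac{2z_2^2}{1+z_2}\,\frac{z_1+z_2}{1+z}.\end{aligned}\tag{8}$$

The first factor of $h$ is at most $1+\bar z_1^2$, and the last is at most $z_2+z_1(1-z_2^2)$. For $f=z_2^{N_2}$ with $N_2\ge0$, the integral in Eq. (8) is thus at most $(1+\bar z_1^2)(\frac23z_1-1-\ln2)$.

Since $4z\le(z_1+z_2)^2$, the analogue of $T$ for the $q\bar q$ channel is at most $\frac89z_1\int_0^1z(1+z)\,dz_2\le\frac{20}{27}z_1^2$. Defining $Q(N_1,N_2)=\langle C_{qg}+C_{q\bar q},\,z_1^{N_1}z_2^{N_2}\rangle$, we obtain
$$Q(N_1,N_2)\le\frac23\int_0^1dz\,z^{N_1-1}\Big\{(1+\bar z^2)\Big[\ell-1+\ln\frac{1-z}{1+z}+\frac{2z}3\Big]+\frac{19}9z^2\Big\}. \tag{9}$$

For $\ell\le1$, the square bracket is below $-z(\frac43+\frac23z^2+\frac25z^4)$. We keep the factor $1+\bar z^2$ only on the first of these terms and use $z^4\ge z^2-\frac14$. The curly bracket is then below $-z(\frac{77}{30}-\frac{43}9z+\frac{12}5z^2)$, and this quadratic has no real root. Hence
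$$Q(N_1,N_2)<0\quad\text{for all }N_1,N_2>0\text{ if }\mu_F\ge\hat\mu_F. \tag{10}$$

### 3.3 Partonic high-energy limit at fixed $x_1$

Fix $x_1$ and let $f(z)=F_g(x_1/z)$. High-energy logarithms appear as poles at $N=0$ in the moment conjugate to $x_2$. We compute their residues.

Insert $G=f(z_1)z_2^N$ into Eq. (6). The first line has residue $3(\ell-1)f(1)$. In the second line, we use the symmetry to restrict to $z_2<z_1$. The region $z_2>x_1$ stays bounded as $N\to0$. For $z_2<x_1$, the square bracket equals $z_2^N[f(z_1)-f(1)z_1^N]$.

The measure $Nz_2^{N-1}dz_2$ concentrates at $z_2=0$, where $W\to6z_1^4$. Dominated convergence applies because $W\le96z_1^4$. Thus $N\langle C_{gg},G\rangle\to3\Lambda[f]$, with
$$\Lambda[f]=(\ell-1)f(1)-\int_0^1dz\,\frac{2z^3}{1-z^2}\big[f(1)-f(z)\big]. \tag{11}$$

For a quark on the small-$x$ side, Eq. (8) gives the residue $T[f](0)=\frac43\Lambda[f]$. The remaining channels have no pole. If $\lambda\le0$, all PDF moments exist for $N>0$, and as $N\to0^+$,
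$$\int_0^1dx_2\,x_2^{N-1}\frac1{\sigma_0}\frac{d\sigma}{dy}=\frac aN\Big\{\big[3\Lambda[f]+o(1)\big]g(N)+\big[\tfrac43\Lambda[f]+o(1)\big]\Sigma(N)\Big\}. \tag{12}$$
If $\Lambda[f]<0$, this tends to $-\infty$. On the other hand, it would be bounded below if $d\sigma/dy$ were non-negative for all small $x_2$.

**Result 2.** *Let $\mu_F\ge\hat\mu_F$ and let the gluon be flat or valence-like, $\lambda\le0$. Take any $x_1$ such that $F_g(x_1)>0$ and $F_g(x)\le F_g(x_1)$ for $x\ge x_1$. At this $x_1$, $d\sigma/dy$ takes negative values at arbitrarily large $\sqrt s$.*

The choice $\hat\mu_F$ removes only the first term of Eq. (11). The second is a recoil effect. Emission from the small-$x$ side gives the $\eta_c$ a transverse mass $M_T$, so the other gluon is probed at $x_1M_T/M$, where its density is lower.

As a check, Eq. (11) also follows, with $z=M/M_T$, from the high-energy-factorisation formulae (2.5) and (2.13) of Ref. [9]. To our knowledge, its consequence for positivity has not been drawn before.

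For a power,
$$\Lambda[z^n]=\ell-S_1(1+n/2), \tag{13}$$
where $S_j$ denotes the analytically continued harmonic sums. The logarithm therefore cancels at $\mu_F=Me^{-S_1(1+n/2)/2}$, which equals $0.61M$, $0.47M$ and $0.35M$ for $n=0,2,6$. Since $S_1$ is unbounded, any fixed scale gives a negative residue at large enough $n$.

## 4 $K$-factor for arbitrary PDFs

### 4.1 The $K$-factor in moment space

Define $K(N_1,N_2)=1+a\langle C_{gg},z_1^{N_1}z_2^{N_2}\rangle$ and $K(N)=K(N,N)$. Eq. (6) gives
$$K(N_1,N_2)=\frac{K(N_1)+K(N_2)}2-a\Delta,\qquad \Delta=\frac12\int d\omega\,(z_1^{N_1}-z_1^{N_2})(z_2^{N_1}-z_2^{N_2})\ge0. \tag{14}$$

For $(N_1,N_2)=(N+2k,N)$ with $k$ a positive integer, the factors $1-z_i^2$ in Eq. (5) divide out. The lower bound in Eq. (7) then yields
$$\Delta\ge6\big[U_k(N)U_k(N+4)-U_k(N+1)U_k(N+5)\big],\qquad U_k(N)=\sum_{j=0}^{k-1}\frac1{N+2j}. \tag{15}$$

The diagonal moment follows from Eq. (2) and the partial fractions
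$$\begin{aligned}
-\frac{A}{2z\bar z(1+z)^2}&=12-\frac{11}2z\bar z-\frac6z-\frac9{\bar z}-\frac3{1+z}+\frac6{(1+z)^2},\\
\frac{zB}{\bar z^2(1+z)^3}&=-1+3z-z^2+\frac3{2\bar z^2}-\frac7{4\bar z}+\frac5{4(1+z)}+\frac1{(1+z)^2}-\frac1{(1+z)^3}.
\end{aligned}$$
The singular terms combine into $-9\,\frac d{dz}(z\ln z/\bar z)$. After integration by parts,
$$K(N)=1+a\big[D+\ell\,\gamma(N)+E(N)\big], \tag{16}$$
$$\begin{aligned}
\gamma(N)={}&6\Big[\frac1N-\frac2{N+1}+\frac1{N+2}-\frac1{N+3}-S_1(N)\Big],\\
E(N)={}&6\big[S_1(N)^2+S_2(N)\big]-12\Big[\frac{S_1(N)}N-\frac{2S_1(N+1)}{N+1}+\frac{S_1(N+2)}{N+2}-\frac{S_1(N+3)}{N+3}\Big]\\
&+\frac{21}2-\frac6N+\frac{12}{N+1}-\frac{11}{2(N+2)(N+3)}-\frac6{(N+1)^2}+\frac{18}{(N+2)^2}-\frac6{(N+3)^2}\\
&-\Big(9N+\frac{21}2\Big)\psi'(N+1)+\Big[\frac{15}2-3N(N+1)\Big]\sum_{j\ge0}\frac{(-1)^j}{(N+1+j)^2}.
\end{aligned}$$

We need two limits. At small $N$, Eqs. (14)–(16) give
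$$\limsup_{N\to0^+}\,NK(N+2k,N)\le a\big[3(\ell-1)-6U_k(4)\big]=3a\big[\ell-S_1(k+1)\big], \tag{17}$$
which is negative for large $k$.

For large moments, set $t_i=-\ln z_i$. Eq. (7) implies
$$d\omega\le3\,(2+1/t_1)(2+1/t_2)\,dt_1dt_2. \tag{18}$$
For $N_{1,2}\ge\nu>0$ this gives $\Delta\le\frac32\big(|\ln(N_1/N_2)|+2/\nu\big)^2$. Since $K(N)=6a\ln^2N+O(1+|\ln N|)$ in this range,
$$K(N_1,N_2)\ge\tfrac32a\ln^2(N_1N_2)-O\big(1+|\ln N_1|+|\ln N_2|\big). \tag{19}$$

We can now define the critical exponent
$$\lambda_*=\sup\big\{\min(N_1,N_2):\ N_1,N_2>0,\ K(N_1,N_2)\le0\big\}. \tag{20}$$
It depends only on $\alpha_s$, $\mu_R/M$ and $\mu_F/M$. It is strictly positive by Eq. (17) and finite by Eq. (19).

### 4.2 The bound on the gluon

We call $d\sigma/dy$ *positive* if it is non-negative for all $s$ and $y$ and does not vanish identically. For $N_{1,2}>\max(\lambda,0)$, the Mellin convolution theorem applied to Eq. (1) then gives
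$$\begin{aligned}0&<\int dx_1dx_2\,x_1^{N_1-1}x_2^{N_2-1}\frac1{\sigma_0}\frac{d\sigma}{dy}\\&\le K(N_1,N_2)\,g(N_1)g(N_2)+aQ(N_1,N_2)\,\Sigma(N_1)g(N_2)+aQ(N_2,N_1)\,g(N_1)\Sigma(N_2).\end{aligned}\tag{21}$$
In the $q\bar q$ channel, whose kernel is positive, we have bounded each antiquark by the gluon.

For $\mu_F\ge\hat\mu_F$, the last two terms are non-positive by Eq. (10). Hence $K(N_1,N_2)>0$ for all such $N_1,N_2$, which means $\lambda\ge\lambda_*$.

For $\mu_F<\hat\mu_F$, note that the curly bracket in Eq. (9) is bounded above and tends to $-\infty$ as $z\to1$. We can therefore choose $k$ such that $Q(N_1,N_2)<0$ for all $N_1\ge2k$ and $N_2>0$, and also $S_1(k+1)>\ell$. Eqs. (8) and (13) give
$$\limsup_{N\to0^+}NQ(N,N+2k)\le\tfrac43\big[\ell-S_1(k+1)\big]<0.$$
Together with Eq. (17), this shows that all three coefficients in Eq. (21) are negative at $(N_0+2k,N_0)$ for some small $N_0>0$. This $N_0$ does not depend on the PDFs, and Eq. (21) forces $\lambda\ge N_0$.

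**Result 3.** *For every fixed $\mu_R$, $\mu_F$ and $\alpha_s>0$, positivity of the NLO $d\sigma/dy$ bounds $\lambda$ from below by a strictly positive, PDF-independent constant. For $\mu_F\ge\hat\mu_F$, it requires $\lambda\ge\lambda_*$.*

### 4.3 Optimality

Fix $\nu>\lambda_*$. We take vanishing quark densities and
$$F_g=F^{(n)}(x)=x^{-\nu}\ln^n(1/x),\qquad n\ge3,$$
for which $\lambda=\nu$. As in the Post–Widder inversion of the Laplace transform [15], at large $n$ such a function samples the kernel at definite moments. We need this to hold uniformly in $x_1$ and $x_2$.

Put $b_i=n/\ln(1/x_i)$, $b=\max(b_1,b_2)$ and $\Omega=1+\ln(1+b)$. Then
$$\frac{d\sigma/dy}{d\sigma_{\rm LO}/dy}=1+a\big\langle C_{gg},\,z^\nu u_1(t_1)u_2(t_2)\big\rangle,\qquad u_i(t)=\big[\max(1-b_it/n,\,0)\big]^n. \tag{22}$$
Replacing $u_i$ by $e^{-b_it}$ turns this ratio into $K(\nu+b_1,\nu+b_2)$. That function is continuous, and it is positive by Eq. (20). Eq. (19) therefore gives
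$$K(\nu+b_1,\nu+b_2)\ge\kappa\,\Omega^2$$
for all $b_{1,2}\ge0$, with some constant $\kappa>0$.

To bound the error of the replacement, let $\chi(r)=e^{-r}-[\max(1-r/n,0)]^n$. It satisfies the standard inequality $0\le\chi\le r^2e^{-r}/n$, and
$$\chi'=-\chi+\frac rn\big[\max(1-r/n,0)\big]^{n-1}.$$
Hence $|\chi|,|\chi'|\le1/n$. The product $u_1u_2$ thus changes by at most $2/n$, and its first derivatives by at most $2b/n$.

Let $t=t_1+t_2$. In Eq. (6), the first test function vanishes at $t=0$ after taking the difference, and the second vanishes on both edges. Their changes are therefore bounded by constants times
$$n^{-1}e^{-\nu t}\min(1,bt)\qquad\text{and}\qquad n^{-1}e^{-\nu t}\min(1,bt_1,bt_2).$$
We integrate the first with $|c_{gg}|\le{\rm const}\,[1+(1+|\ln t|)/t]$. We integrate the second with Eq. (18) and $\min(1,bt_1,bt_2)\le\prod_i\min(1,bt_i)^{1/2}$. Both integrals are $O(\Omega^2/n)$, uniformly in $b_{1,2}$.

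The ratio (22) is thus at least $[\kappa-O(1/n)]\,\Omega^2$, which is positive everywhere for large $n$.

At fixed $y$, the derivative with respect to $\ln\sqrt s$ acts on each PDF in turn as $F^{(n)}\to\nu F^{(n)}+nF^{(n-1)}$. The same estimate holds with exponents $n-1$ and $n$ on the two sides, so this derivative is positive as well.

**Result 4.** *For every $\nu>\lambda_*$ there is a gluon with $\lambda=\nu$ for which the NLO $d\sigma/dy$ is strictly positive and increases with $\sqrt s$ at every rapidity. Under our assumptions the bound $\lambda_*$ cannot be raised, even if growth with energy is also imposed.*

### 4.4 The total cross-section

Let $\mu_F\ge\hat\mu_F$ and define the luminosities $L_{ij}(\tau)=\int F_i(x)F_j(\tau/x)\,dx/x$. Adding and subtracting $z^\nu L_{gg}(\tau)$, and using Result 1,
$$\frac{\sigma_{gg}}{\sigma_0}=K(\nu)L_{gg}(\tau)+a\int_0^1\frac{dz}z\,|c_{gg}(z)|\,\big[z^\nu L_{gg}(\tau)-L_{gg}(\tau/z)\big]. \tag{23}$$
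This identity has three consequences.

**A sufficient condition.** If $x^\nu F_g(x)$ is non-increasing, then $L_{ig}(\tau/z)\le z^\nu L_{ig}(\tau)$ for every parton $i$. With $\sigma_{\rm LO}=\sigma_0L_{gg}$ and $\rho=L_{\Sigma g}/L_{gg}$ at the energy considered,
$$\sigma/\sigma_{\rm LO}\ge K(\nu)+2a\rho\,\langle c_{qg},z^\nu\rangle .$$
At $\hat\mu_F$ the kernels vanish at $z=0$, so we may take $\nu=0$:
$$\frac\sigma{\sigma_{\rm LO}}\ge1+a\Big[\frac{325}{12}-\frac{61\pi^2}{24}+\frac92\ln\frac{\mu_R^2}{\hat\mu_F^2}-\Big(\frac{8\pi^2}9-5\Big)\rho\Big]. \tag{24}$$
For $\mu_R\ge\hat\mu_F$ and $\alpha_s\le0.35$, this is positive whenever $\rho\le2.9$. In this range, the prescription of Ref. [7] therefore makes $\sigma$ positive for every monotonic $xg$.

Monotonicity is not enough for $d\sigma/dy$. At $\mu_R=\mu_F=\hat\mu_F$, the pure gluon $F_g\propto(1-x)^5$ has $\sigma>\sigma_{\rm LO}$ at all energies, yet Result 2 applies to it at every $x_1$.

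**A sharp threshold.** For $\mu_F>\hat\mu_F$, Result 1 and Eq. (16) show that $K(N)$ increases strictly from $-\infty$ to $+\infty$. It has a single zero $\lambda_{\rm tot}\le\lambda_*$. By Eq. (21) at $N_1=N_2$, positivity of $\sigma$ alone requires $\lambda\ge\lambda_{\rm tot}$. Conversely, Eq. (23) gives $\sigma_{gg}\ge0$ whenever $x^{\lambda_{\rm tot}}F_g$ is non-increasing.

**A constraint from one energy.** By Result 1, the quark channels together contribute non-positively to $\sigma$. If $L_{gg}(\tau/z)\ge z^\nu L_{gg}(\tau)>0$ for $z_0\le z\le1$, Eq. (23) gives
$$\frac\sigma{\sigma_{\rm LO}}\le K(\nu)+a\int_0^{z_0}dz\,z^{\nu-1}|c_{gg}(z)|. \tag{25}$$
Such a luminosity is excluded whenever the right-hand side is negative.

### 4.5 Values for charmonium

The numbers below are direct evaluations of Eqs. (15) and (16) and involve no PDF set. For the two scale configurations of Ref. [1], with representative couplings:

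| $(\mu_R,\mu_F)$ | $\alpha_s$ | $1/a+D$ | $E(N)$ | $\lambda_{\rm tot}$ |
|---|---|---|---|---|
| $(M,M)$ | 0.25 | 14.66 | $E(0.21)=-15.24$, $E(0.22)=-13.84$ | between 0.21 and 0.22 |
| $(M/2,M)$ | 0.35 | 4.83 | $E(0.31)=-4.97$, $E(0.32)=-4.26$ | between 0.31 and 0.32 |

These thresholds replace the benchmark $\lambda=1/2$ of Refs. [3, 1]. The exponent $0.14$ quoted in Ref. [1] for MRS(A′) lies below both. The exponent $0.30$ of MRS(G) lies between them.

Eq. (25) also gives a constraint at LHC energies. In the first configuration, $K(0.18)/a=-5.68$. For $z_0=10^{-5}$ we have $|c_{gg}|<6.01$ on $(0,z_0)$, so the integral is below $4.3$. Positivity of $\sigma$ at $\sqrt s=14$ TeV therefore requires $L_{gg}$ to have grown by more than $(s/s')^{0.18}$ from some energy $\sqrt{s'}$ between 44 GeV and 14 TeV.

At $\mu_F=\hat\mu_F$ the constraint comes from unequal moments. For $\mu_R=M$ and $\alpha_s=0.25$, we have $1/a+D=19.16$ and:

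| $(N_1,N_2)$ | $(\gamma+E)(N_1)$ | $(\gamma+E)(N_2)$ | $\Delta$ | $K(N_1,N_2)/a$ |
|---|---|---|---|---|
| $(2.05,\,0.05)$ | 15.91 | 0.57 | $>28.4$ | $<-0.9$ |
| $(20.1,\,0.1)$ | 67.51 | 1.19 | $>57.3$ | $<-3.7$ |

The first row gives $\lambda_*>0.05$ from low moments, so the effect is not confined to $x_1\to1$. The second gives $\lambda_*>0.1$.

For the second row, the coefficient of $\ell$ in $K/a$ is $\frac12[9+\gamma(0.1)+\gamma(20.1)]=\frac12[9+49.09-21.87]>0$. Raising $\mu_F$ therefore lowers $K/a$, as does lowering $\mu_R$ or raising $\alpha_s$. We conclude that positivity of $d\sigma/dy$ requires
$$\lambda>0.1\qquad\text{for all }\ \mu_F\ge M/\sqrt e,\quad\mu_R\le M,\quad\alpha_s\ge0.25. \tag{26}$$

## 5 Conclusions

Positivity of the NLO $\eta_c$ rapidity distribution requires a gluon that grows as a power at small $x$, whichever fixed scales are chosen. For $\mu_F\ge\hat\mu_F$, the best possible bound on the exponent is $\lambda_*$ of Eq. (20). The scale $\hat\mu_F$ makes the total cross-section positive for monotonic gluons, under the conditions given below Eq. (24). It leaves a negative recoil logarithm in $d\sigma/dy$, so the constraint proposed in Ref. [1] survives there too.

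These bounds are consistency conditions on PDFs used with NLO $\overline{\rm MS}$ kernels, and we do not claim them for NNLO [10] or resummed [9] predictions. The exponent $\lambda$ is asymptotic, and our finite-energy statements, Eqs. (23)–(25), concern only the total cross-section. Optimality is established without imposing data, valence sum rules, or the further criterion of Ref. [1] that $d\sigma/dy$ decrease with $|y|$. Any of these could tighten the bound.
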